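\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand\C{{\mathbb C}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\M{{\mathbb M}}
\newcommand\F{{\mathbb F}}
\newcommand\J{{\mathfrak J}}
\newcommand\hilb{{\mathcal H}}
\newcommand\pair[1]{{\ll}#1{\gg}}

\begin{document}
\title{Short proofs for the group of $z^2-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  We reprove, by elementary arguments, the theorem of Bartholdi and
  Grigorchuk on the iterated monodromy group of $z^2-1$. One of its
  clauses, about proper quotients, is false as stated, and is proved in
  corrected form.

  The largest simplification concerns the spectrum: we show that it is
  a Cantor set by differentiating a Schur complement and counting
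  positive eigenvalues.
\end{abstract}
\maketitle

\section{Introduction}
This note gives a short and self-contained proof of the main theorem
of~\cite{bg}, which describes the group now called the Basilica group.
We rely only on textbook facts about free groups, coverings and
self-adjoint operators, on Hopf's formula, and on the theorems of
Montel and Schwarz--Pick.

\begin{thm}\label{thm:main}
  The iterated monodromy group $G$ of $z^2-1$ is the group of
  automorphisms of the binary tree $T=\{x,y\}^*$ with generators
  \[a=\pair{b,1}(x,y),\qquad b=\pair{a,1}\]
  (Proposition~\ref{prop:img}). It has the following properties.
  \begin{enumerate}
  \item It is weakly branch (Proposition~\ref{prop:wb}).
  \item It has no torsion (Proposition~\ref{prop:tf}).
  \item The monoid generated by $a,b$ is free, so the growth of $G$ is
    exponential (Proposition~\ref{prop:fm}).
  \item It has no free subgroup of rank $2$
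    (Proposition~\ref{prop:nofree}).
  \item It is not solvable, while each of its proper quotients is
    (nilpotent of class $\le2$)-by-(finite $2$-group)
    (Proposition~\ref{prop:quot}).
  \item It is presented as
    \[\langle a,b\mid[[a^p,b^p],b^p],\ [[b^p,a^{2p}],a^{2p}]\quad
    (p=1,2,4,\dots)\rangle,\]
    and these relators form a basis of $H_2(G,\Z)$, which is thus free
    abelian of infinite rank (Propositions~\ref{prop:pres}
    and~\ref{prop:schur}).
  \item Its word problem is solvable (Proposition~\ref{prop:wp}).
  \item Its spectrum on $L^2(\partial T)$ is a Cantor set, cut out on
    the line $\mu=\nu=-\frac14$ by the Julia set $K\subset\R^3$ of
    \[F(\lambda,\mu,\nu)=(\lambda^2+2\lambda\nu-2\mu^2,\
    \lambda\nu+2\nu^2,\ -\mu^2)\]
    (Propositions~\ref{prop:K} and~\ref{prop:cantor}; we define $K$ as
    in~\cite{bg}).
  \item Its limit space is the Julia set $\J$ of $z^2-1$, and its
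    Schreier graphs on the layers of $T$ embed in $\C$ so as to
    converge to $\J$ (Proposition~\ref{prop:limit}).
  \end{enumerate}
\end{thm}

In~\cite{bg}, item (5) reads ``free abelian'' where we have ``nilpotent
of class $\le2$''. That version cannot be proved, because $\Z/3$ and the
Heisenberg group are proper quotients of $G$
(Remark~\ref{rem:false}). The Heisenberg quotient, and the fact that
proper quotients are virtually nilpotent, are in
Francoeur~\cite{francoeur}. All other items have their original
strength.

The hardest item is (8). The map $F$ comes from~\cite{bg}; see also
Grigorchuk and \.Zuk~\cite{gz2}. In~\cite{bg} the Cantor property is
read off a plot. Brzoska, George, Jarvis, Rogers and
Teplyaev~\cite{bgjrt} proved it by classifying eigenfunctions and
factoring characteristic polynomials on auxiliary graphs, and their
method is extended to the Schreier graphs themselves in~\cite{admrt}.
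Bedford, Dang, Grigorchuk and Lyubich~\cite{bdgl} obtain it from an
invariant lamination, built with cone fields and the Kobayashi metric.
These papers also prove much finer results, which we do not recover; in
particular, the position of the gaps that we use is described
in~\cite{bdgl}. Our proof consists of three short lemmas, the first of
which is the classical monotonicity of Schur complements. It needs no
description of the graphs, their eigenfunctions or their
multiplicities.

The algebraic study of $G$ goes back to~\cite{gz1,bg}; for the
presentation see also~\cite{bv}. We organize it around
Lemma~\ref{lem:contr}, which uses the weights of~\cite{bg} but is stated
in the free group and has no additive error, so that no nucleus and no
base cases have to be examined. Items (1), (2) and the presentation then
follow the arguments of Bartholdi and Nekrashevych~\cite{bn}, and (3)
that of~\cite{bg}. For (4) we replace the case analysis of~\cite{bg},
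and the study of germs and orbit growth in~\cite{nek-free}, by a count of
edges; the final step is the one used in~\cite{sidki,nek-free}. The Schur
multiplier, only sketched in~\cite{bg}, is computed with a transfer map;
compare~\cite{bs,ms} for other self-similar groups. For (5) we use the
usual double commutator argument, as in~\cite{grig,francoeur}. The
identification of $G$ and item (9) specialize Nekrashevych's
arguments~\cite{nek-book}, which we write out in full for this
polynomial.

\section{The Covering and its Group}
Groups act on the right, $g^h=h^{-1}gh$, and $[g,h]=g^{-1}h^{-1}gh$. The
$n$th layer of $T$ is $T_n=\{x,y\}^n$, and $vT$ is the subtree below $v$.

\subsection{Sections}
Let $\F$ be the free group on $a,b$, with word length $|w|$. Define a
homomorphism $\phi:\F\to\F\wr\operatorname{Sym}\{x,y\}$ by
\[\phi(a)=\pair{b,1}(x,y),\qquad\phi(b)=\pair{a,1},\]
and write $\phi(w)=\pair{w_x,w_y}\pi_w$. The rules
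$(iv)^w=i^{\pi_w}v^{w_i}$ and $w_{iv}=(w_i)_v$, for $i\in\{x,y\}$, define
an action of $\F$ on $T$ and \emph{sections} $w_v\in\F$, with
$(ww')_v=w_vw'_{v^w}$. In particular,
\begin{equation}\label{eq:conj}
  \text{if $w$ fixes $v$, then $w^g$ fixes $v^g$ and }
  (w^g)_{v^g}=(w_v)^{g_v}.
\end{equation}
Let $R$ be the kernel of the action, and put $G=\F/R$. Sections are also
well defined in $G$.

\subsection{Monodromy}
Put $f(z)=z^2-1$ and $\M=\C\setminus\{0,-1\}$. Every iterate
$f^n:f^{-n}(\M)\to\M$ is a covering, so $\pi_1(\M,*)$ acts by path
lifting on the tree $\bigsqcup_nf^{-n}(*)$, in which $z$ is joined to
$f(z)$. The resulting group of automorphisms is the \emph{iterated
  monodromy group}. Moving $*$ along a path only conjugates the action,
so we take for $*$ the repelling fixed point $(1-\sqrt5)/2$.

Identify $\pi_1(\M,*)$ with $\F$ by letting $a$ and $b$ be the positively
oriented circles through $*$ with centres $-1$ and $0$; they meet only at
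$*$. Let $\ell_x$ be the constant path at $*$, and let $\ell_y$ run from
$*$ to $-*$ along the upper half of $b$. Set $\Lambda(\emptyset)=*$, and
let $\Lambda(iv)$ be the end of the $f^{|v|}$-lift of $\ell_i$ that
starts at $\Lambda(v)$. By induction, $\Lambda:T_n\to f^{-n}(*)$ is
bijective and $f(\Lambda(vi))=\Lambda(v)$, so $\Lambda$ identifies the
two trees.

\begin{prop}\label{prop:img}
  Under $\Lambda$, the monodromy action is the action defined by $\phi$.
\end{prop}
\begin{proof}
  Let $\gamma$ be a loop whose $f$-lift $\tilde\gamma$ from $\Lambda(i)$
  ends at $\Lambda(j)$. Lifting $\ell_i\tilde\gamma\ell_j^{-1}$ from
  $\Lambda(v)$ shows that $\gamma$ sends $iv$ to $jv'$, where $v'$ is the
  image of $v$ under $\ell_i\tilde\gamma\ell_j^{-1}$. We compute these
  loops for the generators.

  As $f(z)+1=z^2$ and $*+1=*^2$, the preimage of the circle $a$ is the
  circle $b$. The lift from $*$ is its lower half and the lift from $-*$
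  its upper half, which give the loops $b$ and $1$. The lifts of $b$ are
  its images under the two univalent branches $\pm\sqrt{1+z}$ on the unit
  disc. The one at $*$ winds once around $-1$ in the left half-plane, and
  the one at $-*$ is a loop in the right half-plane. They give $a$ and
  $1$.
\end{proof}

\section{Algebraic Properties}
Write $c=[a,b]$, and let $\sigma$ be the endomorphism $a\mapsto b$,
$b\mapsto a^2$ of $\F$. Since $\phi(b)=\pair{a,1}$ and
$\phi(a^2)=\pair{b,b}$, we have
\begin{equation}\label{eq:sigma}
  \phi(\sigma(w))=\pair{w,1}\quad\text{for all }w\in\F'.
\end{equation}
For $b_i=a^iba^{-i}$ we get $\phi(b_1)=\pair{1,a}$, and conjugating by
powers of $a^2$,
\begin{equation}\label{eq:bi}
  \phi(b_{2i})=\pair{b^iab^{-i},1},\qquad
  \phi(b_{2i+1})=\pair{1,b^iab^{-i}}.
\end{equation}
Thus $c=b_{-1}^{-1}b_0$ has $\phi(c)=\pair{a,b^{-1}a^{-1}b}$, and
$\phi([c,b])=1$. For $g\in G$, let $\iota_v(g)$ be the automorphism that
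acts as $g$ on $vT$ and trivially elsewhere.

\begin{prop}\label{prop:wb}
  The group $G$ is transitive on every layer, and
  $1\ne\iota_v(G')\le G'$ for every vertex $v$. So $G$ is weakly branch.
\end{prop}
\begin{proof}
  The elements $b$ and $a^2$ fix $x$ with sections $a$ and $b$, so the
  stabilizer of $x$ maps onto $G$. As $a$ exchanges $x$ and $y$,
  transitivity follows by induction. By~\eqref{eq:sigma},
  $\iota_x(G')\le G'$. Conjugating by $a$ gives $\iota_y(G')\le G'$, and
  we iterate. Finally $c\neq1$ in $G$, because $c_x=a$.
\end{proof}

\begin{lem}\label{lem:contr}
  Let $w\in\F$ and $n\ge0$.
  \begin{enumerate}
  \item We have $\sum_{v\in T_n}|w_v|\le|w|$.
  \item If $2^n>2|w|^2$ and $w$ fixes $v\in T_n$, then $w_v=1$ in $\F$.
  \end{enumerate}
\end{lem}
\begin{proof}
  Each letter has just one non-trivial section on $T_1$, and this is a
  letter. This gives (1).

  Give $a^{\pm1}$ weight $1$ and $b^{\pm1}$ weight $\sqrt2$, and let
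  $\|w\|$ be the least weight of a word conjugate to $w$. We claim that
  $\|w_i\|\le\|w\|/\sqrt2$ if $w$ fixes $i\in T_1$.
  By~\eqref{eq:conj} we may conjugate the pair $(w,i)$, so let $w$ be a
  word of weight $\|w\|$, and follow $i$ under its successive letters. If
  $x$ is never visited, then $w$ is a power of $b$ and $w_i=1$.
  Otherwise, after a cyclic permutation of $w$, we have $i=x$. Cut $w$ at
  the visits to $x$. The pieces are $b^{\pm1}$, with section $a^{\pm1}$,
  and $a^\alpha b^ka^\beta$ for $\alpha,\beta=\pm1$, with section
  $b^{(\alpha+\beta)/2}$. In both cases the weight is divided by at least
  $\sqrt2$, which proves the claim.

  In the situation of (2) we obtain
  $\|w_v\|\le2^{-n/2}\sqrt2\,|w|<1$, so $w_v=1$.
\end{proof}

Put $R_0=1$ and $R_{n+1}=\phi^{-1}(R_n\times R_n)$, so that $R_n$
consists of the words that fix $T_n$ pointwise and have only trivial
sections there. Lemma~\ref{lem:contr} gives
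\begin{equation}\label{eq:R}
  R=\bigcup_{n\ge0}R_n.
\end{equation}

\begin{prop}\label{prop:tf}
  We have $R\le\F'$, so $G/G'=\Z^2$ with basis $a,b$. The group $G$ has
  no torsion.
\end{prop}
\begin{proof}
  The exponent sums of $a$ and $b$ in $w$ are those of $b$ and $a$ in
  $w_xw_y$. Hence $R_n\le\F'$ by induction, and~\eqref{eq:R} applies.

  An element of finite order therefore lies in $G'$, so it fixes $T_1$,
  and its two sections again have finite order. By induction it fixes
  every layer.
\end{proof}

\begin{prop}\label{prop:fm}
  Distinct positive words in $a,b$ are distinct in $G$.
\end{prop}
\begin{proof}
  Take a counterexample $u,v$ with $|u|+|v|$ least. Both words contain
  each letter equally often, by Proposition~\ref{prop:tf}. By minimality
  we may write $u=au'$ and $v=bv'$, and $u'$ is not empty. Then
  $u_x=bu'_y$ and $v_x=av'_x$ form another counterexample. It is shorter,
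  since the first letter of $u'$ has trivial section at $y$.
\end{proof}

Put $r_n=\sigma^n([c,b])$. For $p=2^k$ we have
$r_{2k}=[[a^p,b^p],b^p]$ and $r_{2k+1}=[[b^p,a^{2p}],a^{2p}]$, so these
are the relators in Theorem~\ref{thm:main}. By~\eqref{eq:sigma},
\begin{equation}\label{eq:rn}
  \phi(r_0)=1,\qquad\phi(r_{n+1})=\pair{r_n,1}.
\end{equation}

\begin{prop}\label{prop:pres}
  The normal closure $N$ of $\{r_n:n\ge0\}$ in $\F$ equals $R$.
\end{prop}
\begin{proof}
  We have $N\le R$ by~\eqref{eq:rn}, and clearly $\sigma(N)\le N$.

  Compute modulo $N$. The relator $r_0$ says that $b_0$ commutes with
  $b_{-1}$, so $b_i$ commutes with $b_{i+1}$ for all $i$. The relator
  $r_1$ says that $a^2$ commutes with $b_0^{-1}b_{-2}$, so
  $b_{i+2}^{-1}b_i\equiv b_i^{-1}b_{i-2}$ for all $i$. Hence
  $\langle b_i,b_{i+2}\rangle$ depends only on the parity of $i$, and it
  commutes with $b_{i+1}$. So every $b_i$ of even index commutes with
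  every $b_j$ of odd index.

  Write $w\in\F'$ as a product of the $b_i^{\pm1}$. By~\eqref{eq:bi},
  $\sigma(w_x)$ is the product of the factors of even index, and
  $a\sigma(w_y)a^{-1}$ is the product of those of odd index. Therefore
  \[w\equiv\sigma(w_x)\cdot a\sigma(w_y)a^{-1}\pmod N.\]
  Thus $R_n\le N$ implies $R_{n+1}\le N$, and we conclude
  by~\eqref{eq:R}.
\end{proof}

\begin{prop}\label{prop:schur}
  The classes of the $r_n$ form a basis of $H_2(G,\Z)$.
\end{prop}
\begin{proof}
  As $R\le\F'$, Hopf's formula reads $H_2(G,\Z)=R/[R,\F]$, and the $r_n$
  generate this abelian group. The map $w\mapsto w_xw_y$ is a
  homomorphism from $R$ to $R/[R,\F]$. It is invariant under conjugation
  by $\F$, which only conjugates and permutes $w_x$ and $w_y$. So it
  induces an endomorphism $\tau$ of $R/[R,\F]$, with $\tau(r_0)=0$ and
  $\tau(r_{n+1})=r_n$ by~\eqref{eq:rn}.

  Applying $\tau^n$ to a relation $\sum_{i\le n}k_ir_i=0$ gives
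  $k_nr_0=0$. But $R\le\gamma_3(\F)$, so $[R,\F]\le\gamma_4(\F)$, and
  $r_0$ has infinite order modulo $\gamma_4(\F)$: the representation
  $a\mapsto1+E_{12}$, $b\mapsto1+E_{23}+E_{34}$ by unitriangular
  $4\times4$ matrices sends it to $1+E_{14}$. Hence $k_n=0$.
\end{proof}

\begin{prop}\label{prop:nofree}
  No subgroup of $G$ is free of rank $2$.
\end{prop}
\begin{proof}
  Suppose that the words $g,h$ represent a basis of a free subgroup
  $E\le G$. Put $L=|g|+|h|$, and fix $n$ with $2^n>2L^4$. We show that
  for each $v\in T_n$ some non-trivial element of $E$ acts trivially on
  $vT$. Let $m$ be the size of the $E$-orbit of $v$.

  If $m\le L$, then $g^k$ fixes $v$ for some $1\le k\le L$, and
  $(g^k)_v=1$ by Lemma~\ref{lem:contr}(2). If $m>L$, consider the $2m$
  edges $u\to u^s$ on the orbit, for $s\in\{g,h\}$. By
  Lemma~\ref{lem:contr}(1), at most $L$ of them have $s_u\neq1$. More
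  than $m$ edges remain, so they contain a cycle. It spells a non-empty
  reduced word in $g,h$ that fixes a point of the orbit with trivial
  section. A conjugate of this word in $E$ does the same at $v$.

  Let $E_n$ be the pointwise stabilizer of $T_n$ in $E$. Taking powers,
  we see that the kernels of the actions of $E_n$ on the $2^n$ subtrees
  $vT$ are all non-trivial. Their intersection is trivial. This is
  impossible, since two non-trivial normal subgroups of a free group
  always meet non-trivially: two non-trivial elements have either a
  non-trivial commutator or a common non-trivial power.
\end{proof}

\begin{prop}\label{prop:wp}
  There is an algorithm deciding whether a word $w$ is trivial in $G$.
\end{prop}
\begin{proof}
  Choose $n$ with $2^n>2|w|^2$. By Lemma~\ref{lem:contr}, $w\in R$ if and
  only if $w$ fixes every point of the finite set $T_n$.
\end{proof}

\begin{prop}\label{prop:quot}
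  The group $G$ is not solvable. If $1\neq N\triangleleft G$, then $G/N$
  has a normal subgroup which is nilpotent of class at most $2$ and whose
  index is a power of $2$.
\end{prop}
\begin{proof}
  The elements $\iota_x(c)$ and $c^2$ of $G'$ fix $xx$, with sections $a$
  and $b$. So $G$ is a quotient of a subgroup of $G'$, which cannot happen
  in a non-trivial solvable group.

  The set of $g\in G$ with $\iota_x(g)\in G''$ is a normal subgroup of
  $G$, because the stabilizer of $x$ maps onto $G$. It contains $[a,c]$,
  since $[c,\iota_x(c)]=\iota_x([a,c])$. As $[c,b]=1$, the element $c$ is
  central modulo this subgroup. Hence $\iota_x(\gamma_3(G))\le G''$.

  Now let $g\in N$ move a vertex $v\in T_n$, and take
  $h,k\in\iota_v(G')$. Then $[g,h]=(h^{-1})^gh$, and $(h^{-1})^g$ is
  supported outside $vT$, so $[h,k]=[[g,h],k]\in N$. Thus $N$ contains
  $\iota_v(G'')$, hence $\iota_{vx}(\gamma_3(G))$, and by transitivity
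  $\iota_u(\gamma_3(G))$ for all $u\in T_{n+1}$. The pointwise stabilizer
  $S$ of $T_{n+1}$ in $G$ lies in $\prod_u\iota_u(G)$, so
  $\gamma_3(S)\le N$. Finally $G/S$ is a finite $2$-group.
\end{proof}

\begin{rem}\label{rem:false}
  Since $R\le\gamma_3(\F)$, the Heisenberg group $\F/\gamma_3(\F)$ is a
  quotient of $G$, and a proper one as $G$ is not solvable. It is not
  virtually abelian, because $[a^k,b^k]=c^{k^2}\ne1$ in it for all
  $k\ge1$. So the class $2$ cannot be lowered. Its quotient $\Z/3$ is not
  (free abelian)-by-(finite $2$-group) either.
\end{rem}

\section{Geometric and Analytic Properties}
We begin with the spectrum. The group acts unitarily on
$\hilb=L^2(\partial T)$, for the uniform measure, by
$(gh)(\xi)=h(\xi^g)$. The functions of the first $n$ letters form an
invariant subspace $\hilb_n$ of dimension $2^n$, and these subspaces
increase to a dense one. The \emph{spectrum} $\Sigma$ of $G$ is that of
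$\frac14(a+a^{-1}+b+b^{-1})$.

Splitting $h=(h_x,h_y)$ by the first letter identifies $\hilb$ with
$\hilb\oplus\hilb$ and $\hilb_{n+1}$ with $\hilb_n\oplus\hilb_n$, and gives
$ah=(bh_y,h_x)$ and $bh=(ah_x,h_y)$. For $p=(\lambda,\mu,\nu)\in\R^3$ and
$d=\lambda+2\nu$, we thus have
\[M(p):=\lambda+\mu(a+a^{-1})+\nu(b+b^{-1})=
\begin{pmatrix}\lambda+\nu(a+a^{-1})&\mu(1+b)\\
  \mu(1+b^{-1})&d\end{pmatrix}.\]
If $d\ne0$, the Schur complement of the lower right entry is
\begin{equation}\label{eq:schur}
  \lambda+\nu(a+a^{-1})-\frac{\mu^2}d(2+b+b^{-1})=M(F(p)/d).
\end{equation}
Let $Q_n(p)$ be the determinant of $M(p)$ on $\hilb_n$, so
$Q_0=\lambda+2\mu+2\nu$. By~\eqref{eq:schur} and continuity,
$Q_{n+1}=Q_n\circ F$; in particular $Q_1=(\lambda+2\nu)^2-4\mu^2$.
Following~\cite{bg}, the \emph{Julia set} $K$ of $F$ is the closure of
$\bigcup_{n\ge0}F^{-n}\{Q_1=0\}$.

\begin{prop}\label{prop:K}
  The set $K$ consists of the $p$ for which $M(p)$ is not invertible.
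  Hence $\Sigma=\{t:(t,-\frac14,-\frac14)\in K\}$.
\end{prop}
\begin{proof}
  We have $F^{-n}\{Q_1=0\}=\{Q_{n+1}=0\}$. The set where $M(p)$ is not
  invertible is closed and contains all these, so it contains $K$.
  Conversely, the spectrum of the self-adjoint operator $M(p)$ is the
  closure of the set of its eigenvalues on the $\hilb_n$. If it contains
  $0$, then $p$ is a limit of zeros of the $Q_n$, obtained by changing
  $\lambda$.
\end{proof}

To study $\Sigma$, iterate~\eqref{eq:schur} from
$p_0(t)=(t,-\frac14,-\frac14)$. That is, with
$p_n=(\lambda_n,\mu_n,\nu_n)$, $d_n=\lambda_n+2\nu_n$ and $M_n=M(p_n)$,
put
\[p_{n+1}=F(p_n)/d_n=(\lambda_n-2\mu_n^2/d_n,\ \nu_n,\ -\mu_n^2/d_n).\]
The function $p_n$ is defined and smooth on the open set $U_n\subset\R$
where $d_0,\dots,d_{n-1}$ do not vanish. For $t\in U_n$ we have
$\mu_n,\nu_n\ne0$, and $M_n(t)$ is invertible exactly when
$t\notin\Sigma$. Likewise $M_n(t)$ vanishes on $\hilb_0$ exactly when
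$M_0(t)$ is singular on $\hilb_n$. Call $t$ a \emph{pole} if $t\in U_n$
and $d_n(t)=0$ for some $n$.

\begin{lem}\label{lem:mono}
  On $U_n$ we have $M_n'\ge1$, and hence $d_n'\ge1$.
\end{lem}
\begin{proof}
  We have $M_0'=1$. On $U_{n+1}$ put $Vh=(h,-\mu_n(1+b^{-1})h/d_n)$. Then
  $M_nVh=(M_{n+1}h,0)$, so $M_{n+1}=V^*M_nV$. The first component of
  $V'h$ is zero, so $(V')^*M_nV$ and its adjoint vanish. By induction,
  $M_{n+1}'=V^*M_n'V\ge V^*V\ge1$. The last claim holds because $d_n$ is
  a diagonal entry of $M_n$.
\end{proof}

\begin{lem}\label{lem:dense}
  Every open interval $I$ that meets $\Sigma$ contains a pole.
\end{lem}
\begin{proof}
  There is a $t\in I$ such that $M_0(t)$ is singular on $\hilb_n$ for all
  large $n$. Choose $\delta>0$ with $[t-\delta,t+\delta]\subset I$. If $I$
  contains no pole, then every $d_n$ is defined and non-zero on $I$, so
  $|d_n(t)|>\delta$ by Lemma~\ref{lem:mono}.

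  For large $n$, however, $M_n(t)$ kills the constants, which means
  $d_n(t)=-2\mu_n(t)$. At $t$ we then have
  $\mu_{n+2}=-\mu_n^2/d_n=\mu_n/2$, so $d_n(t)\to0$.
\end{proof}

\begin{lem}\label{lem:sides}
  Let $t_0$ be a pole. On one side of $t_0$, all nearby points lie outside
  $\Sigma$. On the other side, $\Sigma$ accumulates at $t_0$.
\end{lem}
\begin{proof}
  Consider the non-negative operators $A=2-a-a^{-1}$ and $B=2+b+b^{-1}$.
  They satisfy $A+B\ge\frac12$, because
  \[\langle(A+B)h,h\rangle=\|h-ah\|^2+\|h+bh\|^2
  \ge\|h_y-h_x\|^2+4\|h_y\|^2\ge\tfrac12\|h\|^2.\]
  Let $t_0\in U_n$ and $d_n(t_0)=0$. By Lemma~\ref{lem:mono}, $d_n$
  changes sign at $t_0$, and $U_{n+1}$ contains a punctured neighbourhood
  of $t_0$. There $t\notin\Sigma$ if and only if the operator
  \[D(t):=-M_{n+1}/\nu_n=A+sB-\varepsilon,\qquad
  s=\frac{\mu_n^2}{\nu_nd_n},\quad\varepsilon=\frac{d_n}{\nu_n},\]
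  is invertible. The numbers $s$ and $\varepsilon$ have the same sign. As
  $t\to t_0$ we have $\varepsilon\to0$, while $s\to+\infty$ on one side
  and $s\to-\infty$ on the other. On the first side
  $D\ge\frac12-\varepsilon>0$ near $t_0$, so $t\notin\Sigma$.

  Suppose that a small interval $I$ on the second side, with endpoint
  $t_0$, misses $\Sigma$. For each $m$, the number $q_m$ of positive
  eigenvalues of $D(t)$ on $\hilb_m$ is then constant on $I$. Put
  $Z_m=\ker B\cap\hilb_m$. For $t$ close to $t_0$, the quadratic form of
  $D(t)$ is negative definite on the orthogonal complement of $Z_m$ in
  $\hilb_m$. So $q_m\le\dim Z_m$ for all $m$.

  Now fix $t\in I$. Since $D(t)\ge\frac12-(1+|s|)B$, its form is positive
  definite on the span of the eigenvectors of $B$ with eigenvalue less
  than $\eta=1/(2+2|s|)$. By Proposition~\ref{prop:tf}, $b$ has infinite
  order, so it has arbitrarily long cycles on the layers of $T$. A cycle
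  of length $k$ gives $B$ the eigenvalues $2+2\cos(2\pi j/k)$, and for
  large $k$ one of them lies in $(0,\eta)$. Hence $q_m>\dim Z_m$ for some
  $m$, a contradiction.
\end{proof}

\begin{prop}\label{prop:cantor}
  The spectrum $\Sigma$ is a Cantor set.
\end{prop}
\begin{proof}
  It is compact and non-empty. By Lemmas~\ref{lem:dense}
  and~\ref{lem:sides}, an open interval that meets $\Sigma$ contains both
  points outside $\Sigma$ and infinitely many points of $\Sigma$. So
  $\Sigma$ has no interior point and no isolated point.
\end{proof}

It remains to treat the Schreier graph $\Gamma_n$ of the action of $a,b$
on $T_n$; by transitivity this is the coset graph $G/P_n$ of a vertex
stabilizer $P_n$. For a left-infinite word $\xi=\dots i_2i_1$ over
$\{x,y\}$, write $\xi_n=i_n\dots i_1$. The \emph{limit space} of $G$ is
the quotient of the compact space of such words by the following
relation: $\xi\sim\zeta$ if the distance from $\xi_n$ to $\zeta_n$ in
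$\Gamma_n$ is bounded. Equivalently, some finite subset of $G$ contains,
for every $n$, an element taking $\xi_n$ to $\zeta_n$.

\begin{prop}\label{prop:limit}
  The sets $f^{-n}(a\cup b)\subset\C$ are embedded copies of the graphs
  $\Gamma_n$, and they converge to $\J$ in the Hausdorff metric. The map
  $\Lambda(\xi)=\lim\Lambda(\xi_n)$ induces a homeomorphism from the limit
  space onto $\J$.
\end{prop}
\begin{proof}
  The set $f^{-n}(a\cup b)$ covers the figure eight $a\cup b$, so it is
  $\Gamma_n$ by Proposition~\ref{prop:img}. Its vertices lie in $\J$,
  because the repelling point $*$ does.

  The compact set
  $Y=\{z:\frac13\le|z|\le2,\ |z+1|\ge\frac19\}\subset\M$ contains
  $a\cup b$, and $f$ maps its complement into itself. So
  $f^{-1}(Y)\subset Y$, and $\J\subset Y$ by Montel's theorem. Measure
  lengths in the hyperbolic metric of $\M$, which on $Y$ is comparable to
  the Euclidean one. The covering $f:\M\setminus\{1\}\to\M$ is a local
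  isometry for the two hyperbolic metrics, and the inclusion
  $\M\setminus\{1\}\to\M$ is a strict contraction by Schwarz--Pick. As
  $f^{-1}(Y)$ is compact, there is a $\theta<1$ such that lifting a path in
  $Y$ by $f^n$ multiplies its length by at most $\theta^n$.

  Choose $\kappa$ so that $a$ and $b$ have length at most $\kappa$, and
  every point of $Y$ is joined to $*$ in $Y$ by a path of length at most
  $\kappa$. The edges of $\Gamma_n$ have length at most $\kappa\theta^n$.
  For $z\in\J$, lifting a path from $f^n(z)$ to $*$ gives a vertex within
  $\kappa\theta^n$ of $z$. This proves the convergence.

  By definition, $\Lambda(\xi_m)$ is joined to $\Lambda(\xi_{m+1})$ by an
  $f^m$-lift of $\ell_x$ or $\ell_y$, of length at most $\kappa\theta^m$.
  So $\Lambda(\xi_n)$ converges uniformly in $\xi$, and $\Lambda$ is a
  continuous map into $\J$. Its image is compact and contains all the
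  vertices $\Lambda(v)=\Lambda(\dots xxv)$, so it is $\J$.

  If $\xi\sim\zeta$, the distance from $\Lambda(\xi_n)$ to
  $\Lambda(\zeta_n)$ is $O(\theta^n)$, so $\Lambda(\xi)=\Lambda(\zeta)$.
  Conversely, let $\Lambda(\xi)=\Lambda(\zeta)$. The above lifts for
  $m\ge n$ form paths from $\Lambda(\xi_n)$ and from $\Lambda(\zeta_n)$ to
  this common point. Together they give a path whose $f^n$-image is a loop
  at $*$ taking $\xi_n$ to $\zeta_n$. This loop consists of
  $f^{m-n}$-lifts of $\ell_x$ and $\ell_y$, so its length is at most
  $2\kappa/(1-\theta)$. Only finitely many classes in $\pi_1(\M,*)$ contain
  so short a loop, since the deck group acts properly on the hyperbolic
  plane. Hence $\xi\sim\zeta$. So $\Lambda$ induces a continuous bijection
  from the compact limit space onto $\J$, which is a homeomorphism.
\end{proof}

\end{document}
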